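\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\CSS}{CSS}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Classification of stabilizer states\\ shared by four parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be a stabilizer state of qudits of prime dimension (for example, qubits) distributed among four parties, each of which holds arbitrarily many of them. We solve the canonical form problem for $\psi$ under local unitary transformations. For three parties it was solved by Bravyi, Fattal, and Gottesman [\emph{J. Math. Phys.} 47 (2006) 062106]. We show that $\psi$ is, in a unique way, a tensor product of path graph states, generalized GHZ states, and a state given by one matrix up to similarity. Every such state is Clifford equivalent to a CSS state, and unitarily equivalent ones are Clifford equivalent. The proof is a regularization algorithm modelled on that of Futorny and Sergeichuk for sesquilinear forms. It classifies the Lagrangian subspaces of a sum of four symplectic spaces over any field. We also show that the Clifford classification is wild for five parties, and that the two equivalences differ for six parties.
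\end{abstract}

\section{Introduction}\label{s1}

This paper gives a canonical form for stabilizer states
\[
\psi\in\cH_1\otimes\cH_2\otimes\cH_3\otimes\cH_4,\qquad \cH_i=(\C^p)^{\otimes n_i},
\]
where $p$ is a prime and the $i$th party may apply any unitary operator to its $n_i$ qudits.

We recall the terminology for any number $k$ of parties. Put $n=n_1+\dots+n_k$, let $\zeta=\exp(2\pi\sqrt{-1}/p)$, and equip $V=\F_p^n\oplus\F_p^n$ with the form
\[
[(s,r),(s',r')]=s\cdot r'-r\cdot s'.
\]
Then $V$ is the orthogonal sum of the subspaces $V_1,\dots,V_k$ that belong to the parties. The \emph{Weyl operators} are $W(s,r)\ket{u}=\zeta^{r\cdot u}\ket{u+s}$. A \emph{stabilizer state} is a common eigenvector of the operators $W(l)$, $l\in L$, where $L$ is a \emph{Lagrangian} subspace of $V$, that is, $L=L^\perp$. Proportional vectors are regarded as the same state. A \emph{CSS state} is a state $\sum_{c\in C}\ket c$, where $C$ is a subspace of $\F_p^n$.

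A \emph{Clifford operator} is a unitary operator that permutes the lines $\C W(v)$ by conjugation. Two states are \emph{SLOCC equivalent}, \emph{unitarily equivalent}, or \emph{Clifford equivalent} if one is mapped to the other by $T_1\otimes\dots\otimes T_k$, in which all $T_i\colon\cH_i\to\cH_i$ are invertible, unitary, or Clifford, respectively.

The case $k=3$ is known.

\begin{theorem}[\cite{bfg}]\label{t-bfg}
Every three-party stabilizer state of qubits is Clifford equivalent to a tensor product of one-qubit states, Bell pairs $\ket{00}+\ket{11}$, and GHZ states $\ket{000}+\ket{111}$. The number of factors of each kind is invariant under unitary equivalence.\hfill$\square$
\end{theorem}

The decomposition was extended to qudits in \cite{looi}. Bravyi, Fattal, and Gottesman \cite{bfg} asked what replaces this list for four parties, and whether unitary equivalence implies Clifford equivalence. Wirthm\"uller \cite{wirt} gave homological invariants of multipartite stabilizer states. The closest work is by Englbrecht, Kraft, and Kraus \cite{ekk}. They proved that the list of indecomposable four-party states is infinite and computed it up to ten qubits. They also proved that the decomposition into indecomposable states is unique for odd $p$, and left its uniqueness open for qubits.

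The second question has a negative answer for 27 parties with one qubit each \cite{ji}, and 27 is the least such number \cite{claudet}. For one qubit per party, unitary equivalence is decidable in polynomial time \cite{zhang}, and it agrees with Clifford equivalence on CSS codes \cite{wang}. These results do not apply to parties that act jointly on many qubits.

Our canonical form is built from three families of states. For an ordering $\sigma=abcd$ of $1,2,3,4$, the \emph{path state} is
\[
\ket{P_m^{\sigma}}=\sum_{u\in\F_p^m}\zeta^{u_1u_2+u_2u_3+\dots+u_{m-1}u_m}\ket{u_1,\dots,u_m},\qquad m\ge1,
\]
in which the qudits are dealt to the parties $a,b,c,d,a,b,\dots$ in turn. In the other two families, the $i$th party holds the $i$th register:
\begin{align*}
\ket{G_m}&=\sum_{\deg f<m,\ \deg h<m-1}\ket{f,\ f+h,\ f+th,\ f+th+h},\qquad m\ge1,\\
\ket{R(A)}&=\sum_{u,v\in\F_p^m}\ket{u,\ v,\ u+v,\ u+Av},\qquad A\in\F_p^{m\times m}.
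\end{align*}
Here $f,h\in\F_p[t]$ (so $h=0$ if $m=1$), and a polynomial is stored as its $m$ coefficients. Thus $P_1^\sigma$, $P_2^\sigma$, $P_3^\sigma$, and $G_1$ are, up to Clifford equivalence, the one-qudit state, the Bell pair, and the GHZ states of three and four parties. We use the following members of the first two families:
\begin{equation}\label{list}
\begin{aligned}
&P_m^\sigma,&&m\text{ odd},&&\sigma\in\{1234,\,2143,\,3412,\,4321\};\\
&P_m^\sigma,&&m\equiv2\ (\mathrm{mod}\ 4),&&\sigma\in\{1234,\,3412,\,1324,\,2413,\,1423,\,2314\};\\
&P_m^\sigma,&&m\equiv0\ (\mathrm{mod}\ 4),&&\sigma\in\{1234,\,1324,\,1423\};\\
&G_m,&&m\ge1.
\end{aligned}
\end{equation}
The main result is proved in Section \ref{s5}.

\begin{theorem}\label{t-main}
Let $p$ be any prime.

{\rm(a)} Every four-party stabilizer state is Clifford equivalent to a tensor product of a state
\[
\ket{R(A)},\qquad A\text{ and }A-I\text{ nonsingular},
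\]
and states from the list \eqref{list} $($factors of either kind may be absent$)$. The given state determines $A$ up to similarity and the other factors up to their order.

{\rm(b)} Every four-party stabilizer state is Clifford equivalent to a CSS state.

{\rm(c)} SLOCC equivalence, unitary equivalence, and Clifford equivalence coincide on four-party stabilizer states. Given bases of the two Lagrangian subspaces, equivalence is decided by a number of operations in $\F_p$ that is polynomial in $n$.
\end{theorem}

Since $R(A\oplus A')$ is the product of $R(A)$ and $R(A')$, the indecomposable four-party states are those in \eqref{list} and the states $\ket{R(A)}$ in which $A$ is the companion matrix of a power of a monic irreducible polynomial other than $t$ and $t-1$.

The next theorem shows what changes with more parties.

\begin{theorem}\label{t-more}
{\rm(a)} The five-party states
\[
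\sum_{u,v\in\F_p^m}\ket{u,\ v,\ u+v,\ u+Av,\ u+Bv}
\]
that correspond to two pairs $(A,B)$ of $m\times m$ matrices are Clifford equivalent if and only if the pairs are simultaneously similar. Thus the five-party problem is wild.

{\rm(b)} There are two stabilizer states of six parties, with six qubits each, that are unitarily equivalent but not Clifford equivalent.
\end{theorem}

So for qubits the least number of parties for which the two equivalences differ is five or six. We have not been able to decide which.

The method comes from Futorny and Sergeichuk \cite{fs}. They reduce the matrix of a sesquilinear form by alternating a left-hand and a right-hand reduction. Each reduction discards part of the matrix but records a partition into strips, so that no information is lost, and each can be carried out by unitary transformations. We do not use their theorem, but we follow this scheme, with a marked subspace in place of the strips. It splits a state into
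\begin{itemize}
\item a \emph{regular part} $R(A)$, which is what remains when no reduction is possible, and
\item \emph{singular summands} \eqref{list}, which are counted by ranks found along the way.
\end{itemize}
No division by $2$ occurs, so qubits need no separate treatment. Moreover, a reduction is a local measurement that is defined by the two-party density matrices alone. This is the reason for Theorem \ref{t-main}(c).

Several other ingredients are not ours. Paths wound around the four parties appear in \cite{ekk}. The proof of Lemma \ref{l-left}(b) is a variant of the GHZ extraction in \cite{bfg}. Our list parallels the classification of quadruples of subspaces \cite{gp}, and our reduction step resembles a Coxeter functor. For odd $p$, Theorem \ref{t-main}(a) is closely related to the classification of pairs of subspaces in a space with a scalar product in characteristic not $2$ \cite{serg}. For the regular part we use Scharlau's form of a pair of alternating forms \cite{schar} and an argument of Rains \cite{rains} (see also \cite{nest}); both are reproved below in the form that we need.

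The Clifford problem is a special case of a problem of linear algebra.

\begin{definition}
A \emph{Lagrangian system}, or simply a \emph{system}, over a field $\F$ is a tuple $\cL=(V_1,\dots,V_k;L)$, in which the $V_i$ are finite-dimensional spaces with nondegenerate alternating forms $[\ ,\ ]$ and $L$ is a Lagrangian subspace of their orthogonal sum $V$. Its \emph{size} is $\dim L$. An \emph{isometry} $\cL\cong\cM$ is a tuple of isometries of the spaces of the parties whose sum maps $L$ onto the Lagrangian subspace $M$ of $\cM$. Direct sums of systems are formed party by party.
\end{definition}

Stabilizer states with the same $L$ differ by a Weyl operator, and the maps of $V_i$ induced by Clifford operators are exactly its isometries \cite{host}. This gives the following known fact.

\begin{lemma}\label{l-cliff}
Two stabilizer states are Clifford equivalent if and only if their systems are isometric. The system of a tensor product is the direct sum of the systems of its factors.\hfill$\square$
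\end{lemma}

Section \ref{s2} states the classification of systems over an arbitrary field. Section \ref{s3} constructs the regularization algorithm, and Section \ref{s4} shows that it respects unitary equivalence. The theorems are deduced in Section \ref{s5}.

\section{Lagrangian systems}\label{s2}

From now on $\F$ is any field, and $k=4$ except in the proof of Theorem \ref{t-more}. For a set $I$ of parties, let $V_I=\bigoplus_{i\in I}V_i$, let $\pi_I\colon V\to V_I$ be the projection, and let $L_I=L\cap V_I$. We write $L_1$, $L_{12}$, and so on.

For a subspace $C\subseteq X_1\oplus\dots\oplus X_k$ with annihilator $C^\circ$, define the system
\[
\CSS(C)=(X_1\oplus X_1^*,\dots,X_k\oplus X_k^*;\ C\oplus C^\circ),
\]
with the forms $[x+\xi,x'+\xi']=\xi'(x)-\xi(x')$. Let $G_m$ and $R(A)$ be the systems $\CSS(C)$ for, respectively,
\begin{align*}
C&=\{(f,\,f+h,\,f+th,\,f+th+h):\deg f<m,\ \deg h<m-1\},\\
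C&=\{(u,\,v,\,u+v,\,u+Av):u,v\in\F^m\}.
\end{align*}
To define $P_m^{abcd}$, take mutually orthogonal planes $\spn(x_j,z_j)$ with $[x_j,z_j]=1$ for $j=1,\dots,m$. Deal them to the parties $a,b,c,d,a,\dots$, and let $L$ be spanned by
\[
g_j=x_j+z_{j-1}+z_{j+1},\qquad j=1,\dots,m\qquad(z_0=z_{m+1}=0).
\]
Over $\F_p$ these are the systems of the states in Section \ref{s1}.

\begin{definition}
A system is \emph{regular} if $L_{ij}=0$ for all six pairs $\{i,j\}$. A \emph{regularizing decomposition} of $\cL$ is a system that is isometric to $\cL$ and is a direct sum of a regular system and systems from \eqref{list}.
\end{definition}

\begin{theorem}\label{t-sys}
{\rm(a)} Over any field, every four-party system has a regularizing decomposition. Its regular part is unique up to isometry, and its other summands are unique up to order.

{\rm(b)} The regular systems are, up to isometry, the systems $R(A)$ with $A$ and $A-I$ nonsingular, and $A$ is unique up to similarity.

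{\rm(c)} Every four-party system is isometric to some $\CSS(C)$.
\end{theorem}

We use two elementary facts throughout.

\begin{lemma}\label{l-basic}
{\rm(a)} $\pi_I(L)=V_I\cap L_I^\perp$.

{\rm(b)} If $S\subseteq V$ is nondegenerate and $\dim(L\cap S)\ge\frac12\dim S$, then $L=(L\cap S)\oplus(L\cap S^\perp)$. If also $S=\bigoplus S_i$ with $S_i\subseteq V_i$, then $(S_1,\dots,S_4;L\cap S)$ is a direct summand of $\cL$.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto a nondegenerate subspace $S$. A vector of $S$ is orthogonal to $\pi(L)$ if and only if it lies in $L^\perp=L$. Hence $\pi(L)=S\cap(L\cap S)^\perp$, which gives (a). In (b), $L\cap S$ is Lagrangian in $S$, and so $\pi(L)=L\cap S$.
\end{proof}

\section{Regularization for isometry}\label{s3}

Let $Y=\bigoplus Y_i$ with $Y_i\subseteq V_i$. We denote by $\cL/Y$ the tuple formed by the spaces $Y_i^\perp/(Y_i\cap Y_i^\perp)$, with orthogonal complements taken in $V_i$, and the image of $L\cap Y^\perp$ in their sum. If $Y$ is isotropic, then $\cL/Y$ is a system, since this image is isotropic and has dimension
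\[
\dim(L\cap Y^\perp)-\dim(L\cap Y)=\dim L-\dim Y.
\]

\subsection{Left-hand and right-hand reductions}

Let $K\subseteq L_{12}$ be a subspace and $K_i=\pi_i(K)$. We call $K$ \emph{admissible} if
\[
K_1\perp L_{12}\qquad\text{and}\qquad L\cap K_1=L\cap K_2=0.
\]
In this case $\pi_1$ and $\pi_2$ are injective on $K$, and so
\[
K_1\oplus K_2=K\oplus K_1,\qquad L\cap(K_1\oplus K_2)=K.
\]
The space $K_1\oplus K_2$ is orthogonal to $L_{12}$ and isotropic. The \emph{left-hand reduction} of the pair $(\cL,K)$ is the system
\[
\cL'=\cL/(K_1\oplus K_2)
\]
together with the marked subspace $L_{34}$ of $V'_{34}=V_{34}$. The \emph{right-hand reduction} is defined in the same way, with the parties $1,2$ and $3,4$ interchanged. The next lemma holds for it as well.

\begin{lemma}\label{l-left}
{\rm(a)} We have $L'_{12}\simeq L_{12}/K$,
\[
L'_{34}=\{t\in V_{34}:z+t\in L\text{ for some }z\in K_1\},
\]
and the map $t\mapsto z$ induces an isomorphism $L'_{34}/L_{34}\simeq K_1$.

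{\rm(b)} Let $\cM'$ be the left-hand reduction of another pair $(\cM,\tilde K)$. If some isometry $\cL'\to\cM'$ maps $L_{34}$ onto $M_{34}$, then some isometry $\cL\to\cM$ maps $K$ onto $\tilde K$.
\end{lemma}

\begin{proof}
(a) The space $L'_{12}$ is the image of $L_{12}$, and the kernel is $L\cap(K_1\oplus K_2)=K$. A vector $t\in V_{34}$ lies in $L'$ if and only if $z+t\in L$ for some $z\in K_1\oplus K_2$. Modulo $K$ we may take $z\in K_1$, and then $z$ is unique. The map $t\mapsto z$ has kernel $L_{34}$. It is onto, since $K_1\subseteq\pi_{12}(L)$ by Lemma \ref{l-basic}(a).

(b) We rebuild $(\cL,K)$ from its reduction. Choose a basis $t_1,\dots,t_r$ of $L'_{34}$ modulo $L_{34}$, and choose $y_1,\dots,y_r\in V_{34}$ such that
\begin{equation}\label{yt}
y_j\perp L_{34},\qquad [y_j,t_l]=\delta_{jl},\qquad [y_j,y_l]=0.
\end{equation}
The first two conditions can be met because $V_{34}$ is nondegenerate. The third is then obtained by adding $\sum_{l<j}[y_j,y_l]\,t_l$ to $y_j$.

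By (a), there are bases $z_1,\dots,z_r$ of $K_1$ and $z'_1,\dots,z'_r$ of $K_2$ for which the first two vectors below lie in $L$. By Lemma \ref{l-basic}(a), there are $x_j\in V_1$ and $x'_j\in V_2$ for which the third does too:
\begin{equation}\label{three}
z_j+t_j,\qquad z_j-z'_j,\qquad x_j+x'_j-y_j.
\end{equation}
Since $L$ is isotropic,
\[
[x_j,z_l]=[x'_j,z'_l]=\delta_{jl},\qquad [x_j,x_l]+[x'_j,x'_l]=0.
\]
Adding $\sum_{l<j}[x_j,x_l](z_l-z'_l)$ to the third vector in \eqref{three}, we make all $[x_j,x_l]$ zero, and hence all $[x'_j,x'_l]$ as well.

Now the $x_j,z_j$ form a symplectic basis of a subspace $S_1\subseteq V_1$. Likewise the $x'_j,z'_j$ give $S_2\subseteq V_2$, and the $y_j,t_j$ give $S_{34}\subseteq V_{34}$. The sum $S$ of these three subspaces has dimension $6r$ and contains the $3r$ independent vectors \eqref{three}. By Lemma \ref{l-basic}(b), $L$ is the direct sum of their span and $L^0=L\cap S^\perp$.

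Identify $V'_i$ with $V_i\cap S_i^\perp$ for $i=1,2$. Then $L'=\spn(t_1,\dots,t_r)\oplus L^0$, and so $L^0=L'\cap S_{34}^\perp$. Thus $V_i=V'_i\oplus S_i$ for $i=1,2$, the space $L$ is spanned by $L'\cap S_{34}^\perp$ and \eqref{three}, and $K$ is spanned by the $z_j-z'_j$.

Let $\varphi\colon\cL'\to\cM'$ be the given isometry. The vectors $\varphi t_j$ and $\varphi y_j$ satisfy \eqref{yt} for $\cM$, so we may carry out the same construction for $\cM$ with them. Extend $\varphi$ by sending $x_j,z_j,x'_j,z'_j$ to their counterparts. This is the required isometry.
\end{proof}

\subsection{Reduction of the singular summands}

For any system $\cL$, put
\begin{gather*}
U_1=\pi_1(L_{12}),\quad U_2=\pi_2(L_{12}),\quad U_3=\pi_3(L_{34}),\quad U_4=\pi_4(L_{34}),\\
U=U_1\oplus\dots\oplus U_4,\qquad e(\cL)=\dim L_{12}+\dim L_{34}.
\end{gather*}
Let the superscript $\tau$ denote the renaming $1\leftrightarrow3$, $2\leftrightarrow4$ of the parties. One step of our algorithm is
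\[
\Phi\cL=(\cL/U)^\tau.
\]
The operation $\Phi$ commutes with direct sums. If $e(\cL)=0$, then $\Phi\cL=\cL^\tau$; otherwise $\Phi$ lowers $\dim V$. We will see in Lemma \ref{l-step} that $\Phi\cL$ is a system even when $U$ is not isotropic.

Consider the following eight \emph{series} $\cQ_0,\cQ_1,\cQ_2,\dots$, in which $r$ is the index of $\cQ_r$:
\begin{equation}\label{series}
P_{2r+1}^{\sigma}\ \ (\sigma=1234,2143,3412,4321),\quad
P_{4r+2}^{1234},\quad P_{4r+2}^{3412},\quad P_{4r+4}^{1234},\quad G_{r+1}.
\end{equation}

\begin{lemma}\label{l-series}
{\rm(a)} In each series \eqref{series}, $e(\cQ_r)$ does not depend on $r$, $\Phi\cQ_0=0$, and $\Phi\cQ_r\cong\cQ_{r-1}$ for $r\ge1$.

{\rm(b)} For $P_m^{abcd}$ with even $m$, we have $L_{ij}=0$ unless $\{i,j\}$ is $\{a,b\}$ or $\{c,d\}$. For each $G_m$ and each path of odd size in \eqref{series}, $L_{13}\ne0$ or $L_{24}\ne0$.
\end{lemma}

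\begin{proof}
\emph{Case 1: $P_m^{abcd}$.} The vector $\sum\lambda_jg_j$ has zero component in the $j$th plane if and only if
\begin{equation}\label{van}
\lambda_j=0\quad\text{and}\quad\lambda_{j-1}+\lambda_{j+1}=0\qquad(\lambda_0=\lambda_{m+1}=0).
\end{equation}
Let $I$ consist of two cyclically consecutive parties, and let this vector lie in $L_I$. If the $j$th plane is outside $I$, then one of its two neighbours is outside $I$ or does not exist. So \eqref{van} gives $\lambda_{j-1}=\lambda_j=\lambda_{j+1}=0$. Hence $L_I$ is spanned by those $g_j$ that lie in $V_I$, and this is possible only for $j=1$ and $j=m$.

Therefore $L_{ab}\oplus L_{cd}$ has the basis $g_1$ if $m$ is odd, and the basis $g_1,g_m$ if $m$ is even. For even $m$ we also get $L_{bc}=L_{da}=0$. Applying \eqref{van} to $j=m,m-2,\dots$ and to $j=1,3,\dots$ gives $L_{ac}=L_{bd}=0$ for even $m$. For odd $m$, the vector $g_1-g_3+g_5-\cdots$ lies in $L_{ac}$. This proves (b) for paths.

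The space $U$ is spanned by $x_1,z_2$ if $m$ is odd, and by $x_1,z_2,z_{m-1},x_m$ if $m$ is even. For $m=1,2,4$ we have $U^\perp\subseteq U$, and so $\Phi\cL=0$. For the other $m$, the space $U$ is isotropic, and $U^\perp/U$ is the sum of the planes that $U$ does not meet. The vectors $g_j$ of these planes lie in $U^\perp$, and their images generate a shorter path. So $\cL/U$ is $P_{m-2}^{cdab}$ if $m$ is odd and $P_{m-4}^{cdab}$ if $m$ is even. For the orderings in \eqref{series}, $\tau$ turns $cdab$ back into $abcd$.

\emph{Case 2: $G_m$.} Either of the pairs $(f,f+h)$ and $(f+th,f+th+h)$ determines $f$ and $h$. So $L_{12}$ and $L_{34}$ lie in $C^\circ$. Each of these two pairs runs over all pairs of polynomials of degree less than $m$ with equal coefficients of $t^{m-1}$. Hence $e(G_m)=2$, and each $U_i$ is spanned by the functional that takes this coefficient.

If $m=1$, then $U$ is Lagrangian and $\Phi G_1=0$. If $m\ge2$, then the four coefficients of $t^{m-1}$ vanish exactly when $\deg f<m-1$ and $\deg h<m-2$. So $G_m/U=G_{m-1}$. The substitution $t\mapsto-t$ in all four registers gives $G_{m-1}^\tau\cong G_{m-1}$. Finally, $L_{13}\ne0$ because $f$ and $f+th$ have the same constant term.
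\end{proof}

\subsection{One step of the regularization}

We call the eight systems $\cQ_0$ \emph{small}. A system is \emph{lean} if it has no small direct summand. By induction on the size, every system is a direct sum of small systems and a lean one. Define
\begin{equation}\label{nums}
\begin{gathered}
\alpha_i=\dim L_i\quad(i=1,\dots,4),\qquad
\beta_i=\tfrac12\dim U_i/(U_i\cap U_i^\perp)\quad(i=1,3),\\
\gamma=\dim(L\cap U)-e(\cL),\qquad \delta=e(\cL)-e(\Phi\cL).
\end{gathered}
\end{equation}
These eight numbers are additive on direct sums.

\begin{lemma}\label{l-lean}
{\rm(a)} If $\cL$ is lean, then $U$ is isotropic and all the numbers \eqref{nums} are zero.

{\rm(b)} If $\cL$ and $\cM$ are lean and $\Phi\cL\cong\Phi\cM$, then $\cL\cong\cM$.
\end{lemma}

\begin{proof}
We show that $\cL/U$ is obtained by a left-hand reduction followed by a right-hand reduction. In each of the next four steps, a failure produces a small summand by Lemma \ref{l-basic}(b).

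\emph{Step 1: $L_i=0$ for all $i$.} A nonzero vector of $L_i$ lies in a nondegenerate plane of $V_i$, and this plane is a summand $P_1^\sigma$.

\emph{Step 2: $U_1\perp L_{12}$ and $U_3\perp L_{34}$.} Suppose that $x_1+z_2$ and $z_1+x_2$ lie in $L_{12}$, where subscripts indicate the parties, and that $[x_1,z_1]=1$. Then $[x_2,z_2]=1$, and we get a summand $P_2^{1234}$. The case of $L_{34}$ gives $P_2^{3412}$.

Thus $U$ is isotropic and $K=L_{12}$ is admissible. Let $\cL'$ be the left-hand reduction of $(\cL,L_{12})$.

\emph{Step 3: $L'\cap U_3=L'\cap U_4=0$.} Suppose that $0\ne z_3\in L'\cap U_3$. By Lemma \ref{l-left}(a), $z_1-z_3\in L$ for some $z_1\in U_1$. There are $z_2\in U_2$ and $z_4\in U_4$ with $z_1-z_2\in L$ and $z_3-z_4\in L$. Since $z_3\notin L=L^\perp$, some $l\in L$ has $[l,z_3]=1$. Then $[l,z_i]=1$ for all $i$, and the four planes $\spn(\pi_il,z_i)$ form a summand $G_1$. The argument for $U_4$ is the same.

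\emph{Step 4: $U_3\perp L'_{34}$.} Suppose that $z_3\in U_3$, $x_3+z_4\in L'_{34}$, and $[x_3,z_3]=1$. By Lemma \ref{l-left}(a), after subtracting a vector of $L_{12}$, we find $z_2\in U_2$ with
\[
g_3=x_3+z_2+z_4\in L.
\]
By the definition of $U$, there are vectors $g_1=x_1+z_2\in L_{12}$ and $g_4=x_4+z_3\in L_{34}$. By Step 2 and Lemma \ref{l-basic}(a), there is a vector $g_2=x_2+z_1+z_3\in L$. The equalities $[g_3,g_4]=[g_2,g_3]=[g_1,g_2]=0$ give $[x_i,z_i]=1$ for all $i$. We get a summand $P_4^{1234}$.

By Steps 3 and 4, $L_{34}$ is an admissible subspace of $L'_{34}$. The right-hand reduction of $(\cL',L_{34})$ is $\cL''=\cL/U$, and its marked subspace is $L'_{12}=0$.

(a) Steps 1 and 2 give $\alpha_i=\beta_i=0$. Modulo $L_{12}\oplus L_{34}$, a vector of $L\cap U$ has the form $z_1+z_3$ with $z_i\in U_i$. Here $z_3=0$ by Step 3, and then $z_1=0$ by Step 1. So $\gamma=0$. By Lemma \ref{l-left}(a), $\dim L''_{34}=\dim L_{12}$ and $\dim L''_{12}=\dim L_{34}$. So $\delta=0$.

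(b) Any isometry $\cL''\to\cM''$ preserves the marked subspaces, since they are zero. By the right-hand version of Lemma \ref{l-left}(b), some isometry $\cL'\to\cM'$ maps $L_{34}$ onto $M_{34}$. By the left-hand version, $\cL\cong\cM$.
\end{proof}

\begin{lemma}\label{l-step}
{\rm(a)} For every system $\cL$, $\Phi\cL$ is a system. In any decomposition of $\cL$ into small systems and a lean one, the multiplicities of
\[
P_1^{abcd},\qquad P_2^{1234},\qquad P_2^{3412},\qquad G_1,\qquad P_4^{1234}
\]
are, respectively,
\[
\alpha_a,\qquad\beta_1,\qquad\beta_3,\qquad\gamma,\qquad
\tfrac12\bigl(\delta-\textstyle\sum_i\alpha_i\bigr)-\beta_1-\beta_3-\gamma.
\]
In particular, $\cL$ is lean if and only if $\delta=0$.

{\rm(b)} $\cL\cong\cM$ if and only if $\cL$ and $\cM$ have the same numbers \eqref{nums} and $\Phi\cL\cong\Phi\cM$.
\end{lemma}

\begin{proof}
The spaces $U$ of the small systems were found in the proof of Lemma \ref{l-series}. Their nonzero numbers \eqref{nums} are as follows:
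\[
\begin{array}{c|c|c|c|c}
P_1^{abcd}&P_2^{1234}&P_2^{3412}&G_1&P_4^{1234}\\ \hline
\alpha_a=1&\beta_1=1&\beta_3=1&\gamma=1&\\
\delta=1&\delta=2&\delta=2&\delta=2&\delta=2
\end{array}
\]
The operation $\Phi$ annihilates each of them. So (a) follows from additivity and Lemma \ref{l-lean}(a). In (b), equal numbers give isometric sums of small summands, and $\Phi\cL\cong\Phi\cM$ gives isometric lean summands by Lemma \ref{l-lean}(b). The converse is clear.
\end{proof}

\subsection{Regularization algorithm for isometry}

Given $\cL$, compute $\cL,\Phi\cL,\Phi^2\cL,\dots$ together with their numbers \eqref{nums}. Stop at an even $s$ for which $e(\Phi^s\cL)=0$. Such an $s$ exists and is at most the size of $\cL$ plus one.

\begin{theorem}\label{t-alg}
Every system $\cL$ is isometric to a direct sum of a system $\cN$ with $N_{12}=N_{34}=0$ and members of the series \eqref{series}. In every such sum, $\cN\cong\Phi^s\cL$, and the multiplicity of $\cQ_r$ equals the multiplicity of the small system $\cQ_0$ in $\Phi^r\cL$.
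\end{theorem}

\begin{proof}
By Lemmas \ref{l-series}(a) and \ref{l-step}(a), each $\cQ_r$ with $r\ge1$ is lean. So is each system with $e=0$, and so is any direct sum of lean systems.

We prove existence by induction on the size. If $e(\cL)=0$, take $\cN=\cL$. Otherwise write $\cL$ as a sum of small systems and a lean system $\cL_0$. The system $\Phi\cL_0\cong\Phi\cL$ is smaller than $\cL$, so it has a decomposition of the required kind. In that decomposition, replace $\cN$ by $\cN^\tau$ and each $\cQ_r$ by $\cQ_{r+1}$. The result is a lean system $\cM$ with $\Phi\cM\cong\Phi\cL_0$. By Lemma \ref{l-lean}(b), $\cL_0\cong\cM$.

For uniqueness, apply $\Phi^r$ to any such sum. The summands of index less than $r$ vanish, those of index $r$ become small, and the rest form a lean system. So Lemma \ref{l-step}(a) determines the multiplicities. Since $e(\Phi^s\cL)=0$, no summand of index $s$ or more occurs. As $s$ is even, $\Phi^s\cL\cong\cN$.
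\end{proof}

\subsection{Regular systems}

\begin{lemma}\label{l-reg}
{\rm(a)} If $\cL$ is regular, then $\pi_1$, $\pi_2$, and $\pi_3$ map $E=L_{123}$ bijectively onto $V_1$, $V_2$, and $V_3$.

{\rm(b)} The regular systems are, up to isometry, the $R(A)$ with $A$ and $A-I$ nonsingular. Such a system determines $A$ up to similarity.
\end{lemma}

\begin{proof}
(a) Each map $\pi_{ij}\colon L\to V_{ij}$ is onto by Lemma \ref{l-basic}(a). It is injective, since its kernel is $L_I$ for the complementary pair $I$. Apply this to $\pi_{14}$, $\pi_{24}$, and $\pi_{34}$.

(b) The forms $\omega_i(u,v)=[\pi_iu,\pi_iv]$ on $E$ are alternating and nondegenerate for $i=1,2,3$, and their sum is zero. The triple $(E,\omega_1,\omega_2)$ determines $\cL$ up to isometry. Indeed, it determines $V_1$, $V_2$, $V_3$, and the subspace $E\subseteq V_{123}$. Further, $L$ is the graph of a surjection $V_{123}\cap E^\perp\to V_4$ that has kernel $E$ and changes the sign of the form. This identifies $V_4$ with $(V_{123}\cap E^\perp)/E$ and determines $L$.

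Define an operator $B$ on $E$ by $\omega_1(u,v)=-\omega_2(Bu,v)$. It is self-adjoint for $\omega_2$, and $B$ and $B-I$ are nonsingular. Since $\omega_1$ and $\omega_2$ are alternating, $\omega_2(B^ju,u)=0$ for all $j\ge0$. So every cyclic subspace $\F[B]u$ is isotropic for $\omega_2$.

Distinct primary components of $B$ are orthogonal. In a component with minimal polynomial $q^r$, where $q$ is irreducible, choose $u,v$ with $\omega_2(q(B)^{r-1}u,v)\ne0$. Every nonzero invariant subspace of $\F[B]u$ contains $q(B)^{r-1}u$, and likewise for $v$. So $\omega_2$ pairs $\F[B]u$ and $\F[B]v$ nondegenerately, and their sum splits off with an invariant orthogonal complement. By induction, $E$ is the sum of two invariant isotropic subspaces. In dual bases of these subspaces,
\begin{equation}\label{pair}
\omega_2(v,\xi)=\xi^Tv,\qquad\omega_1(v,\xi)=-\xi^TAv,\qquad B=A\oplus A^T
\end{equation}
for some matrix $A$, with $A$ and $A-I$ nonsingular. The elementary divisors of $B$ are those of $A$ taken twice. Hence $\cL$ determines $A$ up to similarity.

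Conversely, let $A$ and $A-I$ be nonsingular. Any two of $u$, $v$, $u+v$, $u+Av$ take all pairs of values exactly once, so $R(A)$ is regular. Its space $E$ is spanned by the vectors $(-Av,v,v-Av,0)\in C$ and $(\xi,\xi,-\xi,0)\in C^\circ$. Its forms are therefore \eqref{pair}.
\end{proof}

\section{Regularization for unitary equivalence}\label{s4}

In this section $\F=\F_p$. The Weyl operators form an orthogonal basis for the trace inner product. If $\psi$ is a stabilizer state of norm one with system $\cL$, then its density matrix on a set $I$ of parties is
\begin{equation}\label{rho}
\rho_I=p^{-n_I}\sum_{l\in L_I}\varepsilon(l)\,W(l),\qquad|\varepsilon(l)|=1,\qquad n_I=\sum_{i\in I}n_i;
\end{equation}
see \cite{host,nest}. Throughout the section, $\psi$ and $\phi$ are stabilizer states with systems $\cL$ and $\cM$, and $T=T_1\otimes\dots\otimes T_4$ is a local unitary operator with $T\psi=\phi$. A tilde marks the objects that belong to $\phi$.

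\subsection{One step for unitary equivalence}

\begin{lemma}\label{l-unit}
{\rm(a)} $\dim L_I=\dim M_I$ for every set $I$ of parties.

{\rm(b)} $\cL$ and $\cM$ have the same numbers \eqref{nums}, and $\Phi\cL$ and $\Phi\cM$ are, up to isometry, the systems of two unitarily equivalent stabilizer states.
\end{lemma}

\begin{proof}
(a) By \eqref{rho}, $\tr\rho_I^2=p^{\dim L_I-n_I}$.

(b) By Lemma \ref{l-cliff}, we may change $\psi$ and $\phi$ by local Clifford operators whenever convenient.

\emph{Step 1: removing the one-qudit factors.} By (a), the numbers $\alpha_i$ agree. Split off the summands $P_1^\sigma$. Then $\psi$ is the product of $\alpha_i$ one-qudit states of each party $i$ and a state $\psi^0$ whose one-party density matrices are scalar. The same holds for $\phi$. Each $T_i$ maps the range of $\rho_i$ onto the range of $\tilde\rho_i$. The restrictions to these ranges give a unitary equivalence of $\psi^0$ and $\phi^0$. The numbers \eqref{nums} are additive and $\Phi P_1^\sigma=0$, so we may assume that $L_i=M_i=0$ for all $i$.

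\emph{Step 2: the algebras of the subspaces $U_i$.} For a subspace $Y$, let $\cA(Y)$ be the algebra spanned by the $W(y)$, $y\in Y$. It has dimension $p^{\dim Y}$, and its centre is $\cA(Y\cap Y^\perp)$.

The maps $\pi_1$ and $\pi_2$ are now injective on $L_{12}$. So \eqref{rho} gives
\[
\cA(U_1)=\{\tr_2\bigl(\rho_{12}(I\otimes D)\bigr):D\in\End\cH_2\},
\]
where $\tr_2$ is the partial trace. Similar formulas hold for $U_2$, $U_3$, and $U_4$. Therefore
\begin{equation}\label{cov}
T_i\,\cA(U_i)\,T_i^*=\cA(\tilde U_i),\qquad i=1,\dots,4.
\end{equation}
Comparing the dimensions of these algebras and of their centres, we see that $\beta_1$ and $\beta_3$ agree. The orthogonal projection of $\rho_{1234}$ onto $\cA(U)=\bigotimes\cA(U_i)$ has squared norm $p^{\dim(L\cap U)-n}$. So $\gamma$ agrees too.

\emph{Step 3: the measurement.} Split $\cL$ into the sum of its small summands $P_2^\sigma$ and a system $\cL^1$. The space $U$ of $\cL^1$, which we call $U^1$, is isotropic, and $\cL/U=\cL^1/U^1$. In suitable symplectic bases,
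\[
\cH_i=\cH_i^b\otimes\cH_i^d\otimes\cH_i',\qquad
\cA(U_i)=\End\cH_i^b\otimes\Diag\cH_i^d\otimes I,\qquad
\psi=\psi^b\otimes\psi^1.
\]
Here $\psi^b\in\bigotimes\cH_i^b$ is the product of the Bell pairs, $\psi^1$ has the system $\cL^1$, and $\Diag$ denotes the algebra of diagonal matrices. Do the same for $\phi$.

The minimal projections of the centre of $\cA(U_i)$ are the projections onto the spaces $\cH_i^b\otimes\ket{c_i}\otimes\cH'_i$, where $\ket{c_i}$ is a standard basis vector. Choose such projections $\Pi_i$ so that $\Pi=\bigotimes\Pi_i$ does not annihilate $\psi$. Then
\[
\Pi\psi=\psi^b\otimes\ket{c_1,\dots,c_4}\otimes\psi',\qquad0\ne\psi'\in\textstyle\bigotimes\cH'_i.
\]
If $l\in L^1\cap(U^1)^\perp$, then $W(l)$ commutes with $\Pi$. On the range of $\Pi$ it acts as a scalar multiple of $W(l')$, where $l'$ is the image of $l$ in $(U^1)^\perp/U^1$. So $\psi'$ is a stabilizer state with the system $\cL/U$.

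By \eqref{cov}, $\tilde\Pi_i=T_i\Pi_iT_i^*$ is a minimal projection of the centre of $\cA(\tilde U_i)$. Hence
\[
T\Pi\psi=\tilde\Pi\phi=\phi^b\otimes\ket{\tilde c_1,\dots,\tilde c_4}\otimes\phi',
\]
where $\phi'$ has the system $\cM/\tilde U$. The restriction of $T_i$ to the range of $\Pi_i$ is a unitary map $\cH_i^b\otimes\cH'_i\to\tilde\cH_i^b\otimes\tilde\cH'_i$. By \eqref{cov}, it conjugates $\End\cH_i^b\otimes I$ onto $\End\tilde\cH_i^b\otimes I$. Such a map is a tensor product $T_i^b\otimes T'_i$ of unitary maps. So $\bigotimes T'_i$ maps $\psi'$ to a multiple of $\phi'$.

Renaming the parties by $\tau$ gives the two required states. Applying (a) to them and to $\psi,\phi$ shows that $\delta$ agrees.
\end{proof}

\subsection{Regular states}

\begin{lemma}\label{l-rains}
If $\cL$ is regular, then all $T_i$ are Clifford operators.
\end{lemma}

\begin{proof}
By Lemma \ref{l-unit}(a), $\cM$ is regular too. By \eqref{rho} and Lemma \ref{l-reg}(a),
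\[
\rho_{123}=\sum_{l\in L_{123}}a_l\otimes b_l\otimes c_l,
\]
where $(a_l)$, $(b_l)$, $(c_l)$ are bases of $\End\cH_1$, $\End\cH_2$, $\End\cH_3$ that consist of multiples of Weyl operators. For a linear functional $\lambda$ on $\End\cH_1$, the tensor $\sum_l\lambda(a_l)\,b_l\otimes c_l$ has rank one if and only if exactly one $\lambda(a_l)$ is nonzero. So $\rho_{123}$ determines the lines spanned by the basis dual to $(a_l)$, and hence the set of lines $\C a_l$.

The same holds for $\tilde\rho_{123}$, which is the conjugate of $\rho_{123}$ by $T_1\otimes T_2\otimes T_3$. So conjugation by $T_1$ permutes the lines $\C W(v)$, $v\in V_1$. Regularity is symmetric in the parties, so this applies to every $T_i$.
\end{proof}

\section{Proofs of Theorems \ref{t-sys}, \ref{t-main}, and \ref{t-more}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t-sys}]
(a) Apply Theorem \ref{t-alg} to $\cL$, and let $\cN$ be the remainder. Apply it to $\cN$ with the parties $1,3,2,4$ in the roles of $1,2,3,4$. Apply it to the new remainder with the parties $1,4,2,3$ in these roles.

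Every summand of $\cN$ has $L_{12}=L_{34}=0$. In the second and third passes, $\{1,2\}$ and $\{3,4\}$ play the roles of $\{1,3\}$ and $\{2,4\}$. By Lemma \ref{l-series}(b), these two passes produce only paths of even size. They are exactly the members of \eqref{list} that are not in \eqref{series}. The last remainder has $L_{ij}=0$ for all pairs, so we have a regularizing decomposition.

Conversely, take any regularizing decomposition of $\cL$. By Lemma \ref{l-series}(b), its summands that are not in \eqref{series} have $L_{12}=L_{34}=0$. So Theorem \ref{t-alg} determines the summands from \eqref{series}, and it determines the sum of all the others up to isometry. The same argument in the second and third passes determines the remaining paths and the regular part.

(b) This is Lemma \ref{l-reg}(b).

(c) By (a) and (b), it suffices to consider a path. Let $X$ be spanned by the $x_j$ with odd $j$ and the $z_j$ with even $j$. Let $Z$ be spanned by the other basis vectors. Both spaces are Lagrangian, and each is the sum of its intersections with the $V_i$. Every $g_j$ lies in $X$ or in $Z$. Identifying $Z$ with $X^*$ by the form, we get the system $\CSS(L\cap X)$.
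\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Statements (a) and (b) follow from Theorem \ref{t-sys} and Lemma \ref{l-cliff}. We prove (c).

\emph{Unitary equivalence implies Clifford equivalence.} Let $\psi$ and $\phi$ be unitarily equivalent, with systems $\cL$ and $\cM$. We use induction on $n$. If $\cL$ is regular, apply Lemma \ref{l-rains}. Otherwise renumber the parties so that $e(\cL)>0$. Then $\Phi\cL$ is smaller than $\cL$. By Lemma \ref{l-unit}(b) and the induction hypothesis, $\Phi\cL\cong\Phi\cM$, and the numbers \eqref{nums} agree. By Lemma \ref{l-step}(b), $\cL\cong\cM$.

\emph{SLOCC equivalence implies unitary equivalence.} This is the argument of Kempf and Ness \cite{kn}. Invertible local operators preserve the ranks of the $\rho_i$ and map ranges onto ranges. As in Step 1 of the proof of Lemma \ref{l-unit}, we may therefore assume that all $\rho_i$ and $\tilde\rho_i$ are scalar.

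By the polar decomposition, $\phi$ is unitarily equivalent to $\exp(h)\psi$, where $h=h_1+\dots+h_4$ and $h_i$ is a traceless Hermitian operator on $\cH_i$. Put $f(s)=\|\exp(sh)\psi\|^2$. Both $\psi$ and $\exp(h)\psi$ have scalar one-party density matrices, so $f'(0)=f'(1)=0$. Since $f''(s)=4\|h\exp(sh)\psi\|^2\ge0$, we get $h\psi=0$. Hence $\exp(h)\psi=\psi$.

\emph{The algorithm.} The three passes of Theorem \ref{t-alg} consist of $O(n)$ steps $\Phi$. Each step solves a bounded number of systems of linear equations of size $O(n)$. It remains to compare the multiplicities and the invariant factors of the operators $B$ from the proof of Lemma \ref{l-reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-more}]
(a) Let $C(A,B)$ be the subspace of all $(u,v,u+v,u+Av,u+Bv)$. We regard a subspace $D\subseteq D_1\oplus\dots\oplus D_5$ as a representation of a quiver, given by the five maps $D\to D_i$. An isomorphism $C(A,B)\to C(A',B')$ acts by one and the same matrix on all five spaces. So it exists if and only if the two pairs are simultaneously similar. In that case the states are Clifford equivalent.

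Conversely, a Clifford equivalence gives an isomorphism of representations
\[
C(A,B)\oplus C(A,B)^\circ\simeq C(A',B')\oplus C(A',B')^\circ.
\]
Every direct summand $D$ of $C(A,B)$ maps bijectively onto $D_1\oplus D_3$ and onto $D_2\oplus D_j$ for all $j\ne2$, because $C(A,B)$ does. So all $D_i$ have the same dimension $r$, and $\dim D=2r$. The summands of $C(A,B)^\circ$ are the corresponding $D^\circ$, and they have dimension $3r$. By the Krull--Schmidt theorem, $C(A,B)\simeq C(A',B')$.

(b) As in \cite{ji}, we produce a nonlocal quadratic phase by local diagonal operators. Let $\F_4=\{0,1,\omega,\omega^2\}$, $\bar a=a^2$, and $\Tr a=a+\bar a$. Let $\xi_i=(\xi_{i1},\xi_{i2},\xi_{i3})$, $i=1,\dots,6$, be the columns of the generator matrix
\[
\begin{bmatrix}1&0&0&1&\omega&\omega\\0&1&0&\omega&1&\omega\\0&0&1&\omega&\omega&1\end{bmatrix}
\]
of the hexacode. Any three columns are linearly independent, and
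\begin{equation}\label{hex}
\sum_i\xi_{ij}\bar\xi_{ik}=0\quad\text{for all }j,k,\qquad\sum_i\xi_{i1}\xi_{i2}\xi_{i3}=\omega^2.
\end{equation}
For $x,y\in\F_4^3$, party $i$ holds the coset $x+\F_4\xi_i$ in its first register (four qubits), and $\ell_i(y)=\sum_k\bar\xi_{ik}y_k$ in its second register (two qubits). Denote this basis vector of the six parties by $\ket{c(x,y)}$. Let $C$ be the binary code formed by all $c(x,y)$.

\emph{The two states.} Choose $d_{ij}\in\F_4$ with $\sum_jd_{ij}\bar\xi_{ij}=\xi_{i1}\xi_{i2}\xi_{i3}$, and put
\[
q_i(x)=\xi_{i1}x_2x_3+\xi_{i2}x_1x_3+\xi_{i3}x_1x_2+\sum_jd_{ij}x_j^2.
\]
The polar form of $q_i$ is $\det(\xi_i,x,x')$, and $q_i(\xi_i)=0$. So $q_i(x)$ depends only on $x+\F_4\xi_i$. By \eqref{hex},
\[
\sum_iq_i(x)\ell_i(y)=\sum_{j,k}m_{jk}\bar x_jy_k,\qquad
m_{jk}=\sum_id_{ij}\bar\xi_{ik},\qquad\sum_jm_{jj}=\omega^2.
\]
The function $F(x,y)=\Tr\sum_{j,k}m_{jk}\bar x_jy_k$ is bilinear over $\F_2$. Hence
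\[
\psi=\sum_{x,y}\ket{c(x,y)}\qquad\text{and}\qquad\phi=\sum_{x,y}(-1)^{F(x,y)}\ket{c(x,y)}
\]
are stabilizer states. The local diagonal operators $(-1)^{\Tr(q_i(x)\ell_i(y))}$ map $\psi$ to $\phi$. The Lagrangian subspace of $\psi$ is $L=C\oplus C^\circ$. That of $\phi$ is the space $M$ of all pairs $(c(x,y),\eta)$ in which the functional $\eta$ satisfies
\begin{equation}\label{Mdef}
\eta(c(x',y'))=F(x,y')+F(x',y)\qquad\text{for all }x',y'.
\end{equation}

\emph{$F$ is not a sum of local bilinear forms.} Suppose that
\begin{equation}\label{local}
F(x,y)=\sum_iF_i(x+\F_4\xi_i,\ \ell_i(y))
\end{equation}
with $\F_2$-bilinear forms $F_i$. We can write the $i$th term as $\Tr\bigl((\lambda_i(x)+\overline{\mu_i(x)})\,\ell_i(y)\bigr)$, where $\lambda_i$ and $\mu_i$ are $\F_4$-linear functionals that vanish on $\xi_i$. Let $\mu_{ij}$ be the coefficients of $\mu_i$. Comparing the parts that are antilinear in $x$ gives $m_{jk}=\sum_i\bar\mu_{ij}\bar\xi_{ik}$. Then $\sum_jm_{jj}=\sum_i\overline{\mu_i(\xi_i)}=0$, a contradiction.

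\emph{The systems are not isometric.} Let $Y_i\subseteq V_i$ be the space of functionals on the first register of party $i$, and let $Y=\bigoplus Y_i$. Let $V_i''$ be the symplectic space of its second register. Then $Y_i^\perp=Y_i\oplus V_i''$.

A nonzero word of $C$ is nonzero for at least four parties, and any three of the $\ell_i$ are independent. So $L_{ij}=M_{ij}\subseteq Y_i\oplus Y_j$. The projection of this space to $V_i$ consists of the functionals of $x$ that vanish on $\F_4\xi_i+\F_4\xi_j$. As $j$ varies, these projections span $Y_i$. Hence any isometry $g=(g_i)$ that maps $L$ onto $M$ preserves each $Y_i$ and each $Y_i^\perp$. For $v\in V_i''$ we therefore have
\[
g_iv=h_iv+\eta_i(v),
\]
where $h_i$ is an automorphism of $V_i''$ and $\eta_i\colon V_i''\to Y_i$ is linear. Put $h=\bigoplus h_i$.

Let $L''=L\cap\bigoplus V_i''$. By \eqref{Mdef}, the component in $\bigoplus V_i''$ of any vector of $M\cap Y^\perp$ lies in $L''$. Since $g(L'')\subseteq M\cap Y^\perp$, we get $h(L'')=L''$. For any $y$, the vector $w=(c(0,y),0)$ lies in $L''$, and its component $w_i\in V_i''$ is a linear function of $\ell_i(y)$. Then
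\[
g(h^{-1}w)=w+\sum_i\eta_i(h_i^{-1}w_i)\in M.
\]
By \eqref{Mdef}, $F(x,y)$ is the sum of the values of the functionals $\eta_i(h_i^{-1}w_i)$ at the cosets $x+\F_4\xi_i$. This has the form \eqref{local}, which is impossible. By Lemma \ref{l-cliff}, $\psi$ and $\phi$ are not Clifford equivalent.
\end{proof}

\end{document}
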